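\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\ZZ{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\EE{{\mathbb E}}
\newcommand\sD{{\mathcal D}}
\newcommand\La{\Lambda}
\newcommand\om{\omega}
\newcommand\pd{\partial}
\newcommand\lra{\leftrightarrow}
\newcommand\pc{p_{\mathrm c}}
\newcommand\pcsite{p_{\mathrm c}^{\mathrm{site}}}
\newcommand\pim{\pi_{\min}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\diam}{diam}

\title{Non-localisation and diffusion in random labyrinths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Percolation, random labyrinth, Lorentz mirror model, invariance principle}
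\subjclass[2020]{60K35, 60K37}

\begin{document}

\begin{abstract}
Light is shone through a field of random mirrors on $\ZZ^d$, $d\ge2$, in which a
proportion $p$ of the sites scatter it uniformly at random. It is shown that the
light is non-localised for every $p>0$, whatever the law of the mirrors. If this
law has the symmetries of the lattice, the ray converges after rescaling to a
Brownian motion with strictly positive diffusion constant. The general results
known hitherto require either that mirrors be rare or that $p$ exceed the critical
probability of site percolation.
\end{abstract}

\maketitle

\section{The model}\label{sec:model}

A Lorentz lattice gas describes a ray of light that travels along the edges of a
lattice and is deflected by obstacles placed at random on the sites. The best known
instance is the mirror model of Ruijgrok and Cohen \cite{RC}, for which the central
question is whether the ray is confined to a bounded region (see
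\cite[Sect.\ 13.3]{G99} for an introduction). Grimmett, Menshikov, and Volkov
\cite{GMV} considered a version, the `random labyrinth', in which some sites scatter
the light at random. Confinement then becomes a question about a dependent
percolation model. We show here that an arbitrarily small density of such sites
suffices to release the light and to make it diffuse. The block argument used for
the latter has a feature in common with that of Beaton, Grimmett, and Holmes \cite{BGH} for
alignment percolation.

Let $d\ge2$, let $o$ be the origin of $\ZZ^d$, and let
$\sD=\{\pm e_1,\dots,\pm e_d\}$ be the set of unit vectors. A \emph{reflector} is an
involution $\rho:\sD\to\sD$. When $\rho$ is placed at the site $x$, light that
arrives from $x+u$ departs towards $x+\rho(u)$. A \emph{mirror} is a reflector with
no fixed point, which is to say that it never sends light back along the edge by
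which it came. The mirror $\rho(u)=-u$, which does not deflect the light, is called
the \emph{crossing}.

Let $\pi$ be a probability measure on the set of reflectors, and let $\pim$ be its
least non-zero atom. We call $\pi$ \emph{symmetric} if it is invariant under
permutations and reflections of the coordinates. Let $p\in[0,1]$. Independently of
all other sites, each site is declared \emph{normal} with probability $p$, and
otherwise it receives a reflector with law $\pi$. The resulting configuration is
denoted $\om$, and its law $\PP_p$. On meeting a normal site, the light leaves in a
direction chosen uniformly from $\sD$, independently of everything else. We write
$Z_m$ for the position after $m$ steps of a ray started at $o$.

Let $p>0$. The \emph{light path} from a normal site $x$ in direction $u$ is the walk
traced by light that leaves $x$ in that direction, up to its next visit to a normal
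site. Reflectors are bijections, so a light path uses no directed edge twice, and it
enters no site more than $2d$ times. Each newly visited site is normal with
probability $p$. The length of a light path has therefore an exponentially decaying
tail, and a.s.\ all light paths are finite. The reversal of a light path is a light
path. Let $\Gamma$ be the multigraph whose vertices are the normal sites and whose
edges are the light paths. Its components are called \emph{classes}, and $C_x$
denotes the class of the normal site $x$. A ray started at $x$ visits infinitely many
sites (a.s.) if and only if $C_x$ is infinite.

\begin{example}[The mirror model]\label{ex:mirror}
When $d=2$ there are three mirrors, namely the crossing and the two diagonal mirrors.
The measure $\pi$ on these is symmetric if the diagonal mirrors are equally likely.
The case $p=0$ is the model of \cite{RC}.
\end{example}

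\begin{example}[Two extreme cases]\label{ex:extreme}
If every reflector is the crossing, the light paths are the straight segments between
consecutive normal sites. These are the `feasible pairs' of \cite{BGH}. If every
reflector is the identity map, the classes are the clusters of site percolation with
density $p$.
\end{example}

It is convenient to have a notion of connection between sites that need not be
normal. A \emph{route} is a nearest-neighbour walk $(x_0,x_1,\dots,x_k)$, $k\ge0$,
such that, for $0<i<k$, either $x_i$ is normal or its reflector maps $x_{i-1}-x_i$
to $x_{i+1}-x_i$. Nothing is required at the two ends. Subwalks and reversals of
routes are routes, two routes may be concatenated at a normal site, and a route
remains a route if further sites are made normal. We write `$A\lra B$ in $R$' if some
route with all its sites in $R$ starts in $A$ and ends in $B$, and we omit $R$ when
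$R=\ZZ^d$.

Let $\|\cdot\|$ be the supremum norm, $\La_n(x)=\{y:\|y-x\|\le n\}$,
$\La_n=\La_n(o)$, and $\pd\La_n=\{y:\|y\|=n\}$. Set
\[
\theta_n(p)=\PP_p(o\lra\pd\La_n),\qquad \theta(p)=\lim_{n\to\infty}\theta_n(p).
\]
These functions are non-decreasing in $p$. The event $\{o\lra\pd\La_n\}$ depends only
on the sites of $\La_{n-1}\setminus\{o\}$. For $p>0$, it follows that $\theta(p)$ is
the probability that $C_o$ is infinite given that $o$ is normal. The labyrinth is
called \emph{non-localised} if $\theta(p)>0$, and we define
\[
\pc(\pi)=\inf\{p>0:\theta(p)>0\}.
\]
Evidently $\pc(\pi)\le\pcsite<1$, where $\pcsite$ is the critical probability of site
percolation on $\ZZ^d$.

The results are stated in Section \ref{sec:main}, where they are compared with
earlier work. Their proofs occupy Sections \ref{sec:nonloc}--\ref{sec:clt}.

\section{The main results}\label{sec:main}

\subsection{Non-localisation}

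\begin{theorem}\label{thm:nonloc}
Let $d\ge2$ and $p\in(0,1]$.
\begin{itemize}
\item[(i)] If $\pi$ is concentrated on mirrors, then $\theta(p)\ge\frac18\pim\,p$. In
particular, $\pc(\pi)=0$.
\item[(ii)] For any $\pi$, if $\theta(p)>0$ then there is a.s.\ exactly one infinite
class.
\end{itemize}
\end{theorem}

The proofs are in Sections \ref{sec:nonloc} and \ref{sec:uniq}. By Example
\ref{ex:extreme}, part (i) is false for general reflectors. Part (ii) is a routine
application of the method of Burton and Keane \cite{BK} (compare \cite{BG}), and is
included since it is needed later.

Non-localisation was proved in \cite{GMV} under either of two conditions:
\begin{itemize}
\item[(a)] $p>\pcsite$, or
\item[(b)] the density of reflectors other than the crossing is less than a certain
constant $A(p,d)>0$.
\end{itemize}
In each case, the light is shown to reach infinity without being deflected by any
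reflector. These conditions leave open the regime closest to the Lorentz gas, in
which the density of mirrors is fixed and $p$ is small. We know of no earlier result
in this regime, apart from the planar case without crossings, where the mirrors
encode a bond percolation model (see \cite[Sect.\ 13.3]{G99}). Theorem
\ref{thm:nonloc}(i) covers the entire parameter space with $p>0$. Its proof combines
a parity argument of Kozma and Sidoravicius \cite{KS} with the decision-tree method of
Duminil-Copin, Raoufi, and Tassion \cite{DRT}.

\subsection{Diffusion}
When $p\theta(p)>0$, we write $\PP_p^*$ for the joint law of $\om$ and the ray,
conditional on the event that $o$ is normal and $C_o$ is infinite.

\begin{theorem}\label{thm:clt}
Let $d\ge2$, let $\pi$ be symmetric, and let $p\in(\pc(\pi),1]$. There exists
$\sigma>0$ such that, under $\PP_p^*$, the process
$(m^{-1/2}Z_{\lfloor mt\rfloor}:t\ge0)$ converges weakly as $m\to\infty$ to
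$\sigma B$, where $B$ is standard Brownian motion in $\mathbb R^d$. If $\pi$ is
concentrated on mirrors, this holds for every $p\in(0,1]$.
\end{theorem}

Bezuidenhout and Grimmett \cite{BG} proved a central limit theorem with strictly
positive diffusion constant under conditions of the form (a) or (b). Convergence
follows from general theory, there as here, and the difficulty is to show that
$\sigma>0$. We deduce this in Section \ref{sec:clt} from the next theorem. Let
$\kappa_L$ be the least size of a set of sites that meets every route in $\La_{2L}$
from $\{x:x_1=0\}$ to $\{x:x_1\ge L\}$.

\begin{theorem}\label{thm:cut}
Let $d\ge2$, let $\pi$ be symmetric, and let $p\in(\pc(\pi),1]$. There exists $c>0$
such that $\EE_p(\kappa_L)\ge cL^{d-1}$ for infinitely many $L$.
\end{theorem}

The proof, in Section \ref{sec:block}, has the following parallel in
\cite[Sect.\ 5]{BGH}. In alignment percolation, a given segment is `blue' with a
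probability that may be very small. When the segments are long, a block contains many
parallel lines, each of which has an independent chance of carrying a blue segment
across it. The block is then crossed with probability near $1$, and it suffices to
arrange such blocks in a coordinate plane. In a labyrinth, the small probability is
that of attaching a route to the part already explored, by means of an extra normal
site. There are no straight lines to provide the independent chances, and we construct
disjoint `tracks' to take their place.

\begin{remark}
Nothing is claimed here for $p=0$. For that model, Elboim, Gloria, and Hern\'andez
\cite{EGH} have proved diffusive behaviour on polynomial time-scales when $d\ge4$ and
mirrors are rare. When $d=2$, the model of Example \ref{ex:mirror} is believed to be
localised at $p=0$ if the diagonal mirrors have equal and positive densities. If so,
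Theorems \ref{thm:nonloc} and \ref{thm:clt} show that this localisation survives no
positive density of normal sites.
\end{remark}

We expect the assumption of symmetry to be unnecessary.

\begin{conjecture}
For any $\pi$ and any $p>\pc(\pi)$, the rescaled ray converges under $\PP_p^*$ to a
Brownian motion with non-singular covariance matrix.
\end{conjecture}

\section{Proof of Theorem \ref{thm:nonloc}(\textup{i})}\label{sec:nonloc}

An event is called \emph{local} if it depends on finitely many sites, and
\emph{increasing} if it is preserved when a site is made normal. Let $A$ be local and
increasing, and let $\pi$ be arbitrary for the moment. We call $x$ \emph{pivotal} for
$A$ if $A$ occurs when $x$ is made normal, but fails when $x$ is given some reflector
in the support of $\pi$. If $x$ is not pivotal, then $1_A$ takes the same value for
all possible states of $x$. Write
\[
I_p(A)=\sum_x\PP_p(x\text{ is pivotal for }A).
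\]
With $\om^{x,*}$ and $\om^{x,\rho}$ denoting $\om$ with the state of $x$ changed to
normal and to $\rho$, respectively, differentiation of the product measure gives
\begin{equation}\label{eq:russo}
\frac{d}{dp}\PP_p(A)=\sum_x\sum_\rho\pi(\rho)\,
\PP_p(\om^{x,*}\in A,\ \om^{x,\rho}\notin A)\ge\pim I_p(A).
\end{equation}
Thus the derivative in $p$ controls the influence of the reflectors, even though $A$
is in no sense monotone in them.

The first lemma is due to Kozma and Sidoravicius \cite{KS} when $d=2$, and their proof
is valid in all dimensions.

\begin{lemma}\label{lem:parity}
If $\pi$ is concentrated on mirrors, then $\theta_n(0)\ge(2n+1)^{1-d}$ for $n\ge1$.
\end{lemma}

\begin{proof}
Place independent mirrors with law $\pi$ on the cylinder
$\ZZ\times(\ZZ/(2n+1)\ZZ)^{d-1}$. Each mirror splits its incident edges into pairs, so
that the edge-set is partitioned into closed trails and doubly infinite trails. The
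number of edges between the layers $\{x_1=0\}$ and $\{x_1=1\}$ is the odd number
$(2n+1)^{d-1}$, and every closed trail uses an even number of them. At least one of
them lies, therefore, in an infinite trail. By translation-invariance, the edge from
$o$ to $e_1$ does so with probability at least $(2n+1)^{1-d}$. On this event there is
a route from $o$ that leaves $\La_{n-1}$. The existence of such a route has the same
probability in the cylinder as in $\ZZ^d$.
\end{proof}

We shall use the inequality of O'Donnell, Saks, Schramm, and Servedio \cite{OSSS}.
Suppose that an event $A$, depending on finitely many independent finite-valued
variables, is decided by an algorithm that inspects them one at a time. Then
$\PP(A)(1-\PP(A))\le\sum_x\delta_x\iota_x$, where $\delta_x$ is the probability that
variable $x$ is inspected, and $\iota_x$ is the probability that resampling it changes
$1_A$.

\begin{proof}[Proof of Theorem \ref{thm:nonloc}(i)]
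Let $A=\{o\lra\pd\La_n\}$ and $1\le k\le n$. For as long as possible, inspect a new
site that is the end of a route in $\La_n$ that starts in $\pd\La_k$ and whose
interior sites have all been inspected. A route in $\La_n$ from $o$ to $\pd\La_n$
visits $\pd\La_k$. On splitting it there, we see that all its sites are eventually
inspected. The algorithm therefore decides $A$.

A site $x$ is inspected only if $x\lra\pd\La_k$, and so, under $\PP_q$, we have
$\delta_x\le\theta_{|k-\|x\||}(q)$. The average of this bound over $k$ is at most
$2S_n(q)/n$, where $S_n=\sum_{j=0}^{n-1}\theta_j$. Furthermore, $\iota_x$ is at most
the probability that $x$ is pivotal. By \eqref{eq:russo},
\[
\theta_n(q)\bigl(1-\theta_n(q)\bigr)\le\frac{2S_n(q)}{n\pim}\,\theta_n'(q),
\qquad q\in(0,1).
\]
We may assume $\theta(p)<\frac12$, and we pick $n_0$ with $\theta_{n_0}(p)\le\frac12$.
Then
\begin{equation}\label{eq:diff}
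\theta_n'(q)\ge\frac\pim4\cdot\frac{n\,\theta_n(q)}{S_n(q)},
\qquad 0<q<p,\ n\ge n_0.
\end{equation}

We integrate this as in \cite{DRT}. First, we claim that
\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}\frac{\log S_n(p/2)}{\log n}=1.
\end{equation}
If not, there exists $\alpha>0$ such that $S_n(q)\le n^{1-\alpha}$ for all $q\le p/2$
and all large $n$. Then \eqref{eq:diff} implies that
$\theta_n(0)\le\exp(-\pim pn^\alpha/8)$ for large $n$, in contradiction of Lemma
\ref{lem:parity}.

Next, let $U_n=\sum_{j=n_0}^n\theta_j/j$. Since $\theta_j/S_j\ge\log(S_{j+1}/S_j)$ and
$S_{n_0}\le n_0$, it follows from \eqref{eq:diff} that
$U_n'(q)\ge\frac14\pim\log\bigl(S_{n+1}(p/2)/n_0\bigr)$ for $p/2<q<p$. Hence
\[
U_n(p)\ge\tfrac18\pim\,p\,\log\bigl(S_{n+1}(p/2)/n_0\bigr).
\]
We divide by $\log n$ and note that $U_n(p)/\log n\to\theta(p)$. The claim follows by
\eqref{eq:limsup}.
\end{proof}

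\section{Proof of Theorem \ref{thm:nonloc}(\textup{ii})}\label{sec:uniq}

By ergodicity, the number $\nu$ of infinite classes is a.s.\ constant, and $\nu\ge1$.
For a box $\La$, let $\om^\La$ be obtained from $\om$ by making every site of $\La$
normal. If $\PP_p(E)>0$, then $\{\om^\La:\om\in E\}$ has strictly positive probability
also. Only finitely many light paths meet $\La$, and those that avoid $\La$ are the
same in $\om$ as in $\om^\La$.

Suppose $2\le\nu<\infty$. With strictly positive probability, a sufficiently large box
$\La$ contains a site of every infinite class. On this event, $\om^\La$ has exactly
one infinite class, a contradiction.

Suppose $\nu=\infty$, and choose $\La$ so that, with strictly positive probability, it
contains sites of three infinite classes. Call a translate of $\La$ a
\emph{trifurcation} if all its sites are normal, and their deletion from $\Gamma$
breaks their class into parts of which at least three are infinite. On the above
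event, $\La$ is a trifurcation of $\om^\La$. Indeed, each of the three classes retains
an infinite component when the light paths meeting $\La$ are removed, and these
components are not joined by light paths that avoid $\La$.

Pave $\ZZ^d$ with translates of $\La$. The mean number of trifurcations of the paving
inside $\La_L$ has order $L^d$. Now contract each trifurcation of the paving to a
single vertex of $\Gamma$. By the counting argument of \cite{BK} (see
\cite[Sect.\ 8.2]{G99}), the number of them inside $\La_L$ is at most the number of
lattice edges leaving $\La_L$, since every infinite path from $\La_L$ traverses such
an edge, and each lattice edge lies in at most one edge of $\Gamma$. This number has
order $L^{d-1}$, a contradiction. Therefore $\nu=1$.
\qed

\section{Proof of Theorem \ref{thm:cut}}\label{sec:block}

Throughout this section $\pi$ is symmetric, and we fix
\[
\pc(\pi)<p_0<p_1<p_2<p.
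\]
The plan is as follows. We show first that a route from a given site follows a
prescribed track with a probability that is small but independent of the scale. This
probability is then raised to $\frac12$ by allowing the route to start anywhere in a
large set. Finally, neighbouring blocks are connected by means of many disjoint tracks.

The use of sprinkling and steering comes from Grimmett and Marstrand \cite{GM}. Their
argument uses also the FKG inequality and the possibility of closing a site, and
neither is available for mirrors. We use instead a sharp-threshold inequality, as was
done for ordinary percolation in \cite{DKT}.

We begin with the basic operation. Let $V$ and $R$ be finite sets of sites, and let
$\delta\in(0,1)$. A \emph{growth step} from $V$ in the region $R$ is performed as
follows. Each site of $V\cap R$ is \emph{activated} with probability $\delta$, using
independent coins. We then let $V'$ be the union of $V$ and all routes in $R$ that
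start at an activated site and have no further site in $V$. Note the following.
\begin{itemize}
\item[G1.] The set $V'$ may be found by inspecting, one at a time, only sites already
known to lie in $V'\setminus V$. Thus, if the states off $V$ are independent with law
$\PP_q$, the same holds off $V'$ conditional on all that has been inspected.
\item[G2.] If $V$ is connected in the lattice $\ZZ^d$, then so is $V'$.
\item[G3.] Suppose $V$ is obtained from $V_0$ by a sequence of growth steps, and all
activated sites are made normal. Then each site of $V\setminus V_0$ is the end of a
route that starts in $V_0$ and lies in the union of the regions used.
\end{itemize}
The last property holds by induction, on concatenating routes at activated sites.

\begin{lemma}\label{lem:attach}
Let the states off $V$ be distributed according to $\PP_q$. Let $T_1,\dots,T_J$ be
disjoint subsets of $R$, and let $F\subseteq\ZZ^d$ satisfy
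\[
\PP_q(V\cap T_j\lra F\text{ \rm in }T_j)\ge a,\qquad j=1,\dots,J.
\]
The probability that $V'\cap F=\varnothing$ is at most $(1-a\delta)^J$.
\end{lemma}

\begin{proof}
Let $\widetilde\om$ agree with $\om$ off $V$, and be sampled afresh on $V$, so that
$\widetilde\om$ has law $\PP_q$. If $\widetilde\om$ has a route in $T_j$ from $V$ to
$F$, pick one by a rule that depends only on the states in $T_j$, and let $v_j$ be its
last site in $V$. The part of this route from $v_j$ onwards is a route of $\om$ also.
If $v_j$ is activated, then $V'$ meets $F$. The events that $v_j$ exists and is
activated are independent for different $j$, and each has probability at least
$a\delta$.
\end{proof}

For a path $\gamma=(z_0,z_1,\dots,z_k)$ of $\ZZ^d$ and positive integers $s$, $b$,
define the \emph{track}
\[
T_b(\gamma,s)=\bigcup_{i=0}^k\La_{bs}(sz_i).
\]

\begin{lemma}\label{lem:steer}
For $k\ge1$ there exists $c_k>0$ such that, for every path $\gamma=(z_0,\dots,z_k)$
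and every $s\ge1$,
\[
\PP_{p_1}\bigl(sz_0\lra\La_s(sz_k)\text{ \rm in }T_2(\gamma,s)\bigr)\ge c_k.
\]
\end{lemma}

\begin{proof}
The set $\pd\La_s$ is the union of $d2^d$ \emph{facets}, each specified by setting one
coordinate equal to $s$ or $-s$ and prescribing the (weak) signs of the others. The
symmetries of the lattice permute the facets transitively. Therefore, $o$ is joined in
$\La_s$ to any given facet with $\PP_{p_0}$-probability at least
$a:=\theta(p_0)/(d2^d)>0$.

Let $v\in\La_s(sz_i)$. Choose the facet $F$ that lies in the face with outward normal
$z_{i+1}-z_i$, and whose other coordinates have signs opposite to those of $v-sz_i$.
Then $v+F\subseteq\La_s(sz_{i+1})$, and also $\La_s(v)\subseteq\La_{2s}(sz_i)$.

Let $\om$ have law $\PP_{p_0}$ and $\delta=(p_1-p_0)/k$. Starting from $\{sz_0\}$,
perform growth steps in the regions $\La_{2s}(sz_i)$ for $i=0,\dots,k-1$. Suppose that
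the current set meets $\La_s(sz_i)$ before step $i$. By G1 and Lemma \ref{lem:attach}
with $J=1$, it meets $\La_s(sz_{i+1})$ afterwards with conditional probability at least
$a\delta$.

Give every site $k$ coins, one for each step, and make it normal if any of them shows
heads. The resulting configuration has law $\PP_q$ for some $q\le p_1$. The claim
follows by G3, with $c_k=(a\delta)^k$.
\end{proof}

We use next Talagrand's inequality \cite{T}, in the form given for general finite
spaces in \cite{CL}. Let $f$ be a function of finitely many independent finite-valued
variables, all of whose atoms are at least $\beta>0$. Let $D_xf$ be $f$ minus its
average over variable $x$. Then
\begin{equation}\label{eq:tal}
\var(f)\le C(\beta)\sum_x\frac{\|D_xf\|_2^2}{1+\log(\|D_xf\|_2/\|D_xf\|_1)},
\end{equation}
where terms with $D_xf=0$ are omitted. The following lemma is in the spirit of
\cite{FK}. We write $A+z$ for the translate of the event $A$ by $z$.

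\begin{lemma}\label{lem:boost}
For $c>0$ there exists $N$ with the following property. If $A$ is a local increasing
event with $\PP_{p_1}(A)\ge c$, and $W\subseteq\ZZ^d$ satisfies $|W|\ge N$, then
\[
\PP_{p_2}\Bigl(\bigcup_{z\in W}(A+z)\Bigr)\ge\tfrac12.
\]
\end{lemma}

\begin{proof}
Let $I=1/(\pim(p_2-p_1))$. By \eqref{eq:russo} and the mean value theorem, there exists
$q\in[p_1,p_2]$ with $I_q(A)\le I$. We work under $\PP_q$, whose one-site atoms are at
least $\beta=\min\{p_1,(1-p_2)\pim\}$. We may assume that $|W|=N>I$. Let
$f=N^{-1}\sum_{z\in W}1_{A+z}$, so that $\EE_q(f)\ge c$ and
\[
|D_xf|\le\frac1N\sum_{z\in W}1\{x\text{ is pivotal for }A+z\}\le1.
\]
Writing $a_x=\|D_xf\|_1$ and $b_x=\|D_xf\|_2$, we deduce that
\[
a_x\le I/N,\qquad \sum_xa_x\le I,\qquad b_x^2\le a_x.
\]
If $b_x\le a_x^{3/4}$, the summand in \eqref{eq:tal} is at most $a_x(I/N)^{1/2}$.
Otherwise $b_x/a_x\ge(N/I)^{1/4}$, and the summand is at most $4a_x/\log(N/I)$. Hence
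\[
\var(f)\le C(\beta)\,I\left(\sqrt{I/N}+\frac4{\log(N/I)}\right).
\]
This is at most $c^2/2$ for a large $N$ that does not depend on $A$ or $W$. By
Chebyshev's inequality, $\PP_q(f>0)\ge\frac12$. The event $\{f>0\}$ is increasing, and
$q\le p_2$.
\end{proof}

\begin{proposition}\label{prop:track}
For $K\ge1$ there exists $s\ge1$ such that, for every path $\gamma=(z_0,\dots,z_k)$
with $0\le k\le K$, and every $W\subseteq\La_{2s}(sz_0)$ with $|W|\ge s$,
\[
\PP_{p_2}\bigl(W\lra\La_{3s}(sz_k)\text{ \rm in }T_4(\gamma,s)\bigr)\ge\tfrac12.
\]
\end{proposition}

\begin{proof}
The case $k=0$ is trivial. Let $N$ be given by Lemma \ref{lem:boost} with
$c=\min_{1\le k\le K}c_k$. Since $c$ does not depend on $s$, we may take $s=N$. Apply
that lemma to the event $A$ of Lemma \ref{lem:steer} and the set
$W-sz_0\subseteq\La_{2s}$. Each of the translates of $A$ implies the required event.
\end{proof}

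We turn to the blocks. The constants are chosen in the following order. Let
$\delta=(p-p_2)/36$, and choose $J$ such that
\begin{equation}\label{eq:J}
(1-\delta/2)^J\le\tfrac1{64}.
\end{equation}
Let $s$ be given by Proposition \ref{prop:track} with $K=(60J+1)^d$, and set $n=10Js$.
Identify $\ZZ^2$ with $\ZZ^2\times\{0\}^{d-2}$. For $x\in\ZZ^2$, define the block $B_x$
and the region $R_x$ by
\[
B_x=\La_n(3nx),\qquad R_x=\La_{4n}(3nx).
\]

\begin{proposition}\label{prop:step}
Let $x$, $y$ be neighbours in $\ZZ^2$. Let $V$ be a finite connected subset of $\ZZ^d$
that meets $B_x$ and is not contained in $R_x$, and let the states off $V$ be
distributed according to $\PP_{p_2}$. After a growth step in $R_x$, the set $V'$ meets
$B_y$ with probability at least $1-\frac1{64}$.
\end{proposition}

\begin{proof}
We may take $x=o$, so that $y$ is a unit vector. For $j=0,\dots,J-1$, let
$r_j=30J-10j$, and note that $2n+10s\le sr_j\le3n$. Since $V$ is connected, it contains
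a site $v_j$ with $\|v_j\|=sr_j$. Choose $z_j\in\pd\La_{r_j}$ with $\|v_j-sz_j\|\le s$.
The set $\pd\La_{r_j}$ is connected because $d\ge2$, and so it contains a path
$\gamma_j$ from $z_j$ to $r_jy$ with at most $K$ steps.

Let $T_j=T_4(\gamma_j,s)$. Every site of $T_j$ has norm within $4s$ of $sr_j$. The
$T_j$ are therefore disjoint subsets of $R_o$. Furthermore,
$\La_{3s}(sr_jy)\subseteq B_y$.

Let $W_j=V\cap\La_s(v_j)\subseteq\La_{2s}(sz_j)$. The connected set $V$ contains $v_j$
and is not contained in $\La_s(v_j)$, whence $|W_j|\ge s$. By Proposition
\ref{prop:track}, the hypothesis of Lemma \ref{lem:attach} holds with $F=B_y$ and
$a=\frac12$. The claim follows by \eqref{eq:J}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cut}]
Let $M\ge10$, $L=2nM$, and $Q=\{0,1,\dots,M\}^2$. Let $\Sigma$ be the slab
$\bigcup_{x\in Q}R_x$. Write $\kappa$ for the least size of a set of sites meeting
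every route in $\Sigma$ from $\{w:w_1=0\}$ to $\{w:w_1\ge L\}$. We shall show that
\begin{equation}\label{eq:slab}
\EE_p(\kappa)\ge M/600.
\end{equation}
This suffices. Indeed, the translates of $\Sigma$ by $9n(0,0,j_3,\dots,j_d)$, with
$0\le j_i\le M/3$, are disjoint subsets of $\La_{2L}$, and therefore
$\EE_p(\kappa_L)\ge(M/3)^{d-2}M/600$.

Let $\om$ have law $\PP_{p_2}$. A site of $\ZZ^d$ lies in at most $9$ of the regions
$R_x$, and each $x$ has $4$ neighbours. We give every site $36$ independent coins of
bias $\delta$, and reserve one of them for each ordered pair $(x,y)$ of neighbours such
that the site lies in $R_x$. Let $\om^+$ be obtained from $\om$ by making a site normal
if any of its coins shows heads. Then $\om^+$ has law $\PP_q$ for some $q\le p$. Since
$\kappa$ does not decrease when sites are made normal, it is enough to prove
\eqref{eq:slab} for $\om^+$. Independently of all this, we declare each $y\in Q$
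\emph{spoilt} with probability $\frac1{64}$.

We explore $Q$ as follows. Initially, the vertices $x\in Q$ with $x_1=0$ are
\emph{good}, all others are untested, and $V$ is the segment
\[
V_0=\{0\}\times\{0,1,\dots,3nM\}\times\{0\}^{d-2}.
\]
For as long as possible, pick by a fixed rule an untested $y\in Q$ with a good
neighbour $x$. If $y$ is spoilt, declare it \emph{bad}. Otherwise, perform a growth
step in $R_x$ using the coins reserved for $(x,y)$, and replace $V$ by $V'$. Declare
$y$ good if the new set meets $B_y$, and bad if not.

At every stage, $V$ is connected, meets $B_x$ for every good $x$, and is contained in
no single $R_x$. By G1 and Proposition \ref{prop:step}, each tested vertex is bad with
conditional probability at most $\frac1{32}$, given the past. Consequently, any $m$
given vertices are all bad with probability at most $32^{-m}$.

Let $E$ be the event that no vertex $y$ with $y_1=M$ is ever declared good. On $E$,
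every left--right crossing of $Q$ contains a bad vertex. By planar duality, there is
then a top--bottom crossing by bad vertices, in which diagonal steps are allowed. On
counting the choices for its first $M+1$ vertices, we obtain
\begin{equation}\label{eq:peierls}
\PP(E)\le(M+1)\,8^M\,32^{-(M+1)}\le2^{-M}.
\end{equation}

We pass from \eqref{eq:peierls} to a bound on $\kappa$ by a device from \cite{ACCFR}.
Suppose that $\kappa(\om^+)\le M/300$, and let $H$ be a set that achieves the minimum,
chosen as a function of $\om^+$. There are at most $25|H|\le M/12$ vertices $y\in Q$
for which $\La_{7n}(3ny)$ meets $H$. Given $\om$ and the coins, they are all spoilt
with probability at least $64^{-M/12}=2^{-M/2}$.

Suppose that they are all spoilt. The region used in testing $y$ is contained in
$\La_{7n}(3ny)$, so that no growth step is performed in a region meeting $H$. If some
$y$ with $y_1=M$ were good, then by G3 there would be a route of $\om^+$ in
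$\Sigma\setminus H$ from $V_0$ to $B_y\subseteq\{w:w_1\ge L\}$. This contradicts the
choice of $H$, and so $E$ occurs. By \eqref{eq:peierls},
\[
\PP\bigl(\kappa(\om^+)\le M/300\bigr)\le2^{M/2}\,\PP(E)\le\tfrac12,
\]
and \eqref{eq:slab} is proved.
\end{proof}

\section{Proof of Theorem \ref{thm:clt}}\label{sec:clt}

The last sentence of the theorem follows from the rest by Theorem \ref{thm:nonloc}(i).
When $p=1$ the ray is a simple random walk, and we assume henceforth that $p<1$.

We use the invariance principle of De Masi, Ferrari, Goldstein, and Wick
\cite[Sect.\ 2]{DFGW}, which builds on \cite{KV}. Let $(\xi_k)$ be a stationary,
ergodic, reversible Markov chain. Let $\Phi$ be an $\mathbb R^d$-valued function such
that $\Phi(\xi,\xi')=-\Phi(\xi',\xi)$ and $\Phi(\xi_0,\xi_1)$ is square-integrable.
Then the partial sums of the $\Phi(\xi_k,\xi_{k+1})$ converge under diffusive scaling
to a centred Brownian motion. In variational form, its covariance matrix $D$ satisfies
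\begin{equation}\label{eq:var}
D_{11}=\inf_g\EE\Bigl[\bigl(\Phi_1(\xi_0,\xi_1)+g(\xi_1)-g(\xi_0)\bigr)^2\Bigr],
\end{equation}
where the infimum is over bounded measurable functions $g$.

Let $X_0=o,X_1,X_2,\dots$ be the successive normal sites visited by the ray, and let
$\xi_k=\tau_{X_k}\om$, where $\tau_x\om$ is the configuration seen from $x$. There are
as many light paths from $x$ to $y$ as from $y$ to $x$. Together with the
translation-invariance of $\PP_p$, this implies that $(\xi_k)$ is stationary and
reversible under $\PP_p^*$.

The chain is also ergodic. If $A$ is an invariant set, then $1_A(\tau_x\om)$ is a.s.\
constant as $x$ ranges over the unique infinite class. This constant is a
translation-invariant function of $\om$, and is therefore a.s.\ deterministic.

Since $\om$ is a.s.\ aperiodic, $X_{k+1}-X_k$ is an antisymmetric function of
$(\xi_k,\xi_{k+1})$. It is square-integrable, since the lengths of light paths have
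exponential tails. The invariance principle thus applies to $(X_k)$, and $D$ is a
multiple of the identity by the symmetry of $\pi$.

Let $\ell_k$ be the length of the light path taken from $X_k$. The sequence $(\ell_k)$
is stationary and ergodic with finite variance. Therefore, a.s.,
$k^{-1}\sum_{i<k}\ell_i\to\mu:=\EE_p^*(\ell_0)$ and
$k^{-1/2}\max_{i\le k}\ell_i\to0$. By a change of time, the ray converges as claimed,
with $\sigma^2=D_{11}/\mu$.

It remains to prove that $D_{11}>0$. We deduce this from Theorem \ref{thm:cut}, much as
conductivity is bounded in terms of flows in \cite{CC}. Let $g$ be bounded, and extend
it by $0$ to configurations in which $o$ lies in no infinite class. For a normal site
$x$, let $x^u$ be the far end of the light path from $x$ in direction $u$, and set
\[
h(x)=x_1+g(\tau_x\om),\qquad \Delta(x)=\sum_{u\in\sD}|h(x^u)-h(x)|.
\]
If $x$ is not normal, we set $\Delta(x)=0$ and $C_x=\varnothing$.

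Let $G_L$ be the event that every route in $\La_{2L}$ without normal sites has diameter
less than $L/10$. Such a route is determined by its first edge and its length, and so
\[
\PP_p(G_L^{\mathrm c})\le2d(4L+1)^d(1-p)^{L/10}.
\]
Since $\kappa_L\le(4L+1)^d$, it follows that $\EE_p(\kappa_L;G_L^{\mathrm c})\to0$.

Suppose that $G_L$ occurs, and that $L$ is large compared with $1+\sup|g|$. Consider a
route in $\La_{2L}$ from $\{x_1=0\}$ to $\{x_1\ge L\}$. Its first normal site has
$h<L/3$, and its last has $h>2L/3$. Its consecutive normal sites are joined by light
paths, and they lie in a class of diameter at least $L/2$. For each
$\lambda\in[L/3,2L/3]$, the route therefore meets the set
\[
H_\lambda=\bigl\{x\in\La_{2L}:\ \diam C_x\ge L/2,\
h(x)<\lambda\le h(x^u)\text{ for some }u\bigr\}.
\]
Hence $\kappa_L\le|H_\lambda|$. On integrating over $\lambda$, we find that
\[
\tfrac13L\,\kappa_L\,1_{G_L}\le\sum_{x\in\La_{2L}}\Delta(x)\,1\{\diam C_x\ge L/2\}.
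\]

Take expectations, divide by $(4L+1)^d$, and let $L\to\infty$ through the values given
by Theorem \ref{thm:cut}. Since $\Delta(o)$ is integrable, dominated convergence yields
\[
\EE_p\bigl(\Delta(o);\,|C_o|=\infty\bigr)\ge\frac c{3\cdot4^d}.
\]
The left side equals $2dp\,\theta(p)\,\EE_p^*|h(X_1)-h(X_0)|$, and the constant $c$
does not depend on $g$. By \eqref{eq:var} and the Cauchy--Schwarz inequality,
\[
D_{11}\ge\left(\frac c{6d\,4^d\,p\,\theta(p)}\right)^2>0,
\]
as required.
\qed

\end{document}
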